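# Scattering of Null Strings at All Levels: Spectrum, CHY & Factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the physical states and tree amplitudes of the bosonic null string in the flipped vacuum, compactified on a torus, at every oscillator level. At non-zero null momentum, the physical states modulo null states are the kernel of a nilpotent Carroll boost on the Fock space of 48 transverse bosons. We construct and count these states, and derive one Cachazo-He-Yuan (CHY) formula for the scattering of any number of them. We then prove factorization at all multiplicities. In a channel with compact momentum $\mathbf n$ and winding $\mathbf w$, the whole singular part of the amplitude, subleading poles included, comes from the exchange of transverse states. The pole has order at most $3-\mathbf n\cdot\mathbf w$, and every such order is attained.

## 1 Introduction

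Two classical facts organise tensile string theory at tree level. The physical states are generated by transverse oscillators, and these states account for every pole of every amplitude. At zero tension the worldsheet becomes null [3], and its residual symmetry is the BMS$_3$ algebra with generators $L_m,M_m$. In the flipped vacuum [4] the mass-shell operator $M_0$ is not diagonalisable, so neither fact carries over as it stands. This paper finds what replaces them.

### The flipped null string and its amplitudes

The flipped null string is closely related to the bosonic ambitwistor string [5, 7], whose amplitudes take the CHY form [6]. In non-compact space all its states lie at level two. Their BRST cohomology was studied by Berkovits and Lize [10] and computed at every ghost number by Figueroa-O'Farrill and Vishwa [11]. On a torus the level becomes $N=2-\mathbf n\cdot\mathbf w$, and an infinite tower appears [8, 9].

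Bagchi, Grover, Rajesh Iyer, Saha and Stieberger [1] constructed vertex operators with winding and found the physical fields at levels $N\le2$. They derived CHY formulae for the level-one vectors and the level-two symmetric tensors. They also checked that the leading, cubic pole of the four-graviton amplitude factorizes. In [2] they related these amplitudes to $(DF)^2$ gauge theory and its double copy. The winding factor in the CHY integrand had been obtained earlier by Casali and Tourkine [8], from a limit of the twisted string.

Factorization has also been studied in the ambitwistor setting without winding. Ohmori [13] traced the higher-order poles to solutions of the scattering equations that approach the boundary of moduli space. He also adapted the no-ghost argument to show that BRST classes have primary representatives. The propagator $\delta(L_0-2)/M_0$ appears in the operator formalism of Casali, Herfray and Tourkine [14], and Roehrig and Skinner [15] constructed a gluing operator.

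### Results of this paper

We extend the three results of [1] to all levels and multiplicities.

- **Spectrum.** We compute the relative BRST cohomology in every sector with non-zero null momentum and give explicit representatives, see (4.7)–(4.9). Levels $0,1,2,3,4$ contain $1,\,24,\,600,\,8376,\,112776$ states.
- **Amplitudes.** Formula (5.3) gives every tree amplitude of these states. It is independent of the worldsheet gauge, and null states decouple from it.
- **Factorization.** Formula (5.11) gives all the poles in a channel in terms of transverse states alone.

Several of the tools are standard. They are the operators of Del Giudice, Di Vecchia and Fubini (DDF) [16], the light-cone filtration of the BRST complex [17], and the treatment of CHY integrals as residues on moduli space [18, 19]. The work lies in making them function when $M_0$ has Jordan blocks.

Section 2 fixes conventions, and section 3 gives the correlators of arbitrary vertex operators. Section 4 determines the physical fields. Section 5 treats the amplitudes and their factorization, and section 6 concludes. Three appendices prove the cohomological, algebraic and analytic statements used along the way.

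## 2 Quantum null strings on a torus

The target space is $\mathbb R^{1,25-d}\times T^d$ with $d\le24$. We set $c'=1$ and divide the oscillators of [1] by $\sqrt2$, so that the only non-zero commutator is

$$[A^\mu_m,B^\nu_l]=m\,\eta^{\mu\nu}\delta_{m+l,0}.\tag{2.1}$$

The Fock space $\mathcal F$ is built on a state $|p,\zeta\rangle$ that is annihilated by the positive modes, with $B_0=p$ and $A_0=\zeta$. The compact components are $p^a=n^a/R^a$ and $\zeta^a=w^aR^a$, so $p\cdot\zeta=\mathbf n\cdot\mathbf w$. The winding $\zeta$ has no non-compact components. Non-compact momenta may be complex.

The generators

$$L_m=\sum_l :\!A_l\cdot B_{m-l}\!:\,,\qquad M_m=\tfrac12\sum_l B_l\cdot B_{m-l}\tag{2.2}$$

obey the BMS$_3$ algebra with $c_L=52$ and $c_M=0$. In particular $[L_m,M_l]=(m-l)M_{m+l}$ and $[M_m,M_l]=0$. They act on the oscillators by

$$[L_m,A_l]=-lA_{m+l},\qquad [L_m,B_l]=[M_m,A_l]=-lB_{m+l},\qquad [M_m,B_l]=0.\tag{2.3}$$

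On the level-$l$ subspace $\mathcal F_l$ we have $L_0=\mathbf n\cdot\mathbf w+l$, while

$$M_0=\mu+\nu,\qquad \mu=\tfrac12p^2,\qquad \nu=\sum_{m>0}B_{-m}\cdot B_m .\tag{2.4}$$

The operator $\nu$ replaces an $A_{-m}$ by $mB_{-m}$, so it is nilpotent at each level.

As in [1], a state $\psi$ is *physical* if

$$L_m\psi=M_m\psi=0\quad(m>0),\qquad L_0\psi=2\psi,\qquad M_0\psi=0.\tag{2.5}$$

This requires $p^2=0$ and level $N=2-\mathbf n\cdot\mathbf w$. We write $\mathrm{Ph}\subset\mathcal F_N$ for the physical states. The *spurious* states are

$$\mathrm{Sp}=\sum_{m>0}\big(L_{-m}\mathcal F_{N-m}+M_{-m}\mathcal F_{N-m}\big),$$

and the elements of $\mathrm{Ph}\cap\mathrm{Sp}$ are called *null*. The space $\mathrm{Sp}$ is preserved by $M_0$, since $[M_0,L_{-m}]=mM_{-m}$.

We use the symmetric bilinear form $(\,,\,)$ on $\mathcal F$ in which $|p,\zeta\rangle$ has norm one and transposition sends $A_m,B_m$ to $A_{-m},B_{-m}$. It is non-degenerate at each level, and $L_0$ and $M_0$ are symmetric. A vector of $\mathcal F_N$ is orthogonal to $\mathrm{Sp}$ exactly when all positive $L_m$ and $M_m$ annihilate it.

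## 3 Vertex operators and correlation functions

All Fock states are Taylor coefficients of the coherent state

$$|u,v\rangle=\exp\sum_{m\ge1}\frac{u_m\cdot A_{-m}+v_m\cdot B_{-m}}{m}\,|p,\zeta\rangle .\tag{3.1}$$

Set $u_0=p$ and $v_0=\zeta$. At Carroll time $t=0$ the vertex operator of this state is

$$:\exp\sum_{m\ge0}\frac{i}{m!}\big(u_m\cdot\partial_x^mX+v_m\cdot\partial_x^mY\big):\,.$$

Here $X,Y$ are the fields of [1]. Their only contraction at $t=0$ is $\langle X^\mu(x_1)Y^\nu(x_2)\rangle=-\eta^{\mu\nu}\log x_{12}$.

Time evolution is generated by $M_{-1}$, so $V_\psi(t,x)=V_{e^{tM_{-1}}\psi}(0,x)$. On (3.1) this is the shift $v_{m+1}\to v_{m+1}+(m+1)\,t\,u_m$. Introduce

$$D_i=\sum_{m\geq0}\frac{u_{i,m}}{m!}\partial_i^m,\qquad \tilde D_i=\sum_{m\geq0}\frac{v_{i,m}}{m!}\partial_i^m,\qquad \partial_i=\frac{\partial}{\partial x_i}.$$

The shift then reads $\tilde D_i\to\tilde D_i+t_i\partial_iD_i$. Omitting the delta functions of charge conservation, Wick's theorem gives

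$$\Big\langle\prod_{i=1}^nV_{u_i,v_i}(t_i,x_i)\Big\rangle=\exp\Big(\mathcal W+\sum_it_i\,\partial_i\,\mathcal U\Big),\tag{3.2}$$

$$\mathcal U=\sum_{i<j}D_i\cdot D_j\log x_{ij},\qquad \mathcal W=\sum_{i\ne j}\tilde D_i\cdot D_j\log x_{ij}.\tag{3.3}$$

The zero-mode part of $e^{\mathcal W}$ is the rational function

$$J=\prod_{i\neq j}x_{ij}^{\mathbf w_i\cdot\mathbf n_j}=\prod_{i<j}(-1)^{\mathbf n_i\cdot\mathbf w_j}x_{ij}^{E_{ij}},\qquad E_{ij}=\mathbf n_i\cdot\mathbf w_j+\mathbf n_j\cdot\mathbf w_i.\tag{3.4}$$

The signs are the usual lattice cocycle, which we include in the vertex operators. They make (3.2) symmetric under permutations of the insertions.

Below, "$u=v=0$" refers to the parameters with $m\ge1$. At that point $\mathcal U$ becomes $\mathcal U_0=\sum_{i<j}p_i\cdot p_j\log x_{ij}$. Hence every correlator of Fock states has the form

$$f=R(t,x)\,e^{\sum_it_iS_i},\qquad S_i=\partial_i\,\mathcal U_0=\sum_{j\ne i}\frac{p_i\cdot p_j}{x_{ij}},\tag{3.5}$$

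with $R$ polynomial in $t$ and rational in $x$.

The vertex operator of a physical state is a primary singlet with $\Delta=2$ and $\xi=0$. Its commutators with the generators are total derivatives:

$$[M_m,V]=\partial_t\big(x^{m+1}V\big),\qquad [L_m,V]=\partial_x\big(x^{m+1}V\big)+\partial_t\big((m+1)x^mt\,V\big).\tag{3.6}$$

## 4 Physical fields

### 4.1 Transverse operators

Assume that the non-compact part of $p$ is non-zero. This is automatic if $p\ne0$ and $p^2=0$, but we do not yet impose $p^2=0$.

Choose a null vector $k$ along the non-compact directions with $k\cdot p=1$. Then $k\cdot\zeta=0$. Complete it to a frame $(k,\bar k,e^\alpha)$, with $\bar k$ null, $k\cdot\bar k=1$, and $e^1,\dots,e^{24}$ orthonormal and orthogonal to $k,\bar k$. Locally the frame can be chosen holomorphic in $p$. The labels $+,-,\alpha$ denote contraction with $k,\bar k,e^\alpha$, so that $B_0^+=1$ and $A_0^+=0$.

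Let $A(z)=\sum A_mz^{-m-1}$ and $B(z)=\sum B_mz^{-m-1}$, and put

$$\Lambda(z)=z\exp\Big(-\sum_{m\ne0}\frac{B^+_m}{m}z^{-m}\Big),\qquad \Xi(z)=-\sum_{m\ne0}\frac{A^+_m}{m}z^{-m}.\tag{4.1}$$

The Carrollian analogues of the DDF operators are

$$\mathbb B^\alpha_l=\oint\frac{dz}{2\pi i}\,B^\alpha\Lambda^l,\qquad \mathbb A^\alpha_l=\oint\frac{dz}{2\pi i}\,\big(A^\alpha+l\,\Xi\,B^\alpha\big)\Lambda^l .\tag{4.2}$$

The factors in each term commute, so there is no ordering ambiguity.

Under $L_m$ the fields $A(z)$ and $B(z)$ have weight one. Equation (2.3) also gives

$$\begin{aligned}[L_m,\Lambda]&=(z^{m+1}\partial-B_m^+)\Lambda, & [L_m,\Xi]&=z^{m+1}\partial\Xi-A_m^+,\\ [M_m,A]&=\partial(z^{m+1}B), & [M_m,\Xi]&=z^{m+1}B^+-B^+_m .\end{aligned}\tag{4.3}$$

Using $\partial\Lambda=B^+\Lambda$ and dropping total derivatives, we obtain

$$\begin{aligned}[L_m,\mathbb B_l]&=-lB^+_m\mathbb B_l, & [L_m,\mathbb A_l]&=-lB_m^+\mathbb A_l-lA^+_m\mathbb B_l,\\ [M_m,\mathbb B_l]&=0, & [M_m,\mathbb A_l]&=-lB^+_m\mathbb B_l .\end{aligned}\tag{4.4}$$

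The mutual commutators follow from $[\oint fA^\alpha,\oint gB^\beta]=\delta^{\alpha\beta}\oint f'g$, with a factor $1/2\pi i$ understood in each integral. In $[\mathbb A_m,\mathbb A_l]$ the two terms $\pm ml\oint\Xi B^+\Lambda^{m+l}$ cancel. The result is

$$[\mathbb A^\alpha_m,\mathbb B^\beta_l]=m\,\delta^{\alpha\beta}\delta_{m+l,0},\qquad[\mathbb A,\mathbb A]=[\mathbb B,\mathbb B]=0.\tag{4.5}$$

Let $T\subset\mathcal F_N$ consist of the states $\Phi(\mathbb A_{-l},\mathbb B_{-l})|p,\zeta\rangle$, with $\Phi$ a polynomial of level $N$. This space has three properties.

1. All positive $L_m$ and $M_m$ annihilate $T$. Indeed, for $m>0$ the modes $A_m^+$ and $B_m^+$ in (4.4) commute with $\mathbb A,\mathbb B$ and kill the ground state.
2. $M_0$ preserves $T$. By (4.4) at $m=0$ it acts as $\mu+\nu$, where $\nu$ is the derivation
$$\nu:\quad\mathbb A^\alpha_{-l}\mapsto l\,\mathbb B^\alpha_{-l},\qquad \mathbb B^\alpha_{-l}\mapsto0.\tag{4.6}$$
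3. The state with polynomial $\Phi$ equals $\Phi(A^\alpha_{-l},B^\alpha_{-l})|p,\zeta\rangle$ plus terms that contain plus oscillators and no minus oscillators. Such terms drop out of inner products within $T$. So $T$ is isometric to level $N$ of the transverse Fock space, and its form is non-degenerate.

By the first property $T$ is orthogonal to $\mathrm{Sp}$. By the third, $T\cap\mathrm{Sp}=0$.

### 4.2 BRST cohomology

Let $(b,c)$ and $(\tilde b,\tilde c)$ be the ghosts of $L$ and $M$. Let $\Omega=c_1\tilde c_1|0\rangle$ be the ghost vacuum, of ghost number two. Following [11], we use the relative complex $\ker b_0\cap\ker L_0^{\rm tot}$. It contains the two-term subcomplex

$$T\,\Omega\ \xrightarrow{\ M_0\ }\ T\,\tilde c_0\Omega .$$

Appendix A proves that this subcomplex carries all the cohomology:

$$H^2_{\rm rel}\cong\ker M_0|_T,\qquad H^3_{\rm rel}\cong\operatorname{coker}M_0|_T,\qquad H^g_{\rm rel}=0\quad(g\ne2,3).\tag{4.7}$$

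It also derives two consequences. The first classifies the physical fields. For $p\neq0$ and $p^2=0$,

$$\boxed{\ \mathrm{Ph}=\ker\nu|_T\ \oplus\ (\mathrm{Ph}\cap\mathrm{Sp}).\ }\tag{4.8}$$

The second holds off shell as well, and will be needed for factorization.

**(P)** *Every vector of $\mathcal F_N$ orthogonal to $\mathrm{Sp}$ can be written as $\varphi+M_0\chi+s$, with $\varphi\in T$, $\chi\in\mathcal F_N$ and $s\in\mathrm{Sp}$. If the vector is holomorphic in the momenta, then $\varphi,\chi,s$ can be chosen holomorphic, including at $p^2=0$.*

### 4.3 Physical fields at level $N$

The derivation $\bar\nu:\mathbb B_{-l}\mapsto\mathbb A_{-l}/l$, $\mathbb A_{-l}\mapsto0$ completes $\nu$ to an $\mathfrak{sl}_2$ triple. The Cartan element $[\nu,\bar\nu]$ counts the number of $\mathbb B$'s minus the number of $\mathbb A$'s. By (4.8), the physical fields are the highest weight vectors of this $\mathfrak{sl}_2$.

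Each irreducible representation contains exactly one state of weight $0$ or $1$. The number $d_N$ of physical fields at level $N$ is therefore given by

$$\sum_{N\geq0}d_N\,\mathsf q^N=\big([\mathsf h^0]+[\mathsf h^1]\big)\prod_{l\ge1}\frac1{(1-\mathsf h\mathsf q^l)^{24}(1-\mathsf h^{-1}\mathsf q^l)^{24}},\tag{4.9}$$

where $[\mathsf h^j]$ extracts a coefficient. The first values are

| $N$ | weight 0 | weight 1 | $d_N$ |
|---|---|---|---|
| 0 | $1$ | $0$ | $1$ |
| 1 | $0$ | $24$ | $24$ |
| 2 | $576$ | $24$ | $600$ |
| 3 | $2\cdot576$ | $24+300\cdot24$ | $8376$ |
| 4 | $3\cdot576+300^2$ | $24+876\cdot24$ | $112776$ |

At level two the kernel is spanned by $\mathbb B^\alpha_{-1}\mathbb B^\beta_{-1}$, $\mathbb A^{[\alpha}_{-1}\mathbb B^{\beta]}_{-1}$ and $\mathbb B^\alpha_{-2}$. These are the graviton with the dilaton, the $B$-field, and the extra vector. For $\zeta=0$ this agrees with [11].

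The count in [1] is $601$, because one combination of the dilaton and the "scalaron" listed there is null. Their symmetric tensor state is $G_{\mu\nu}(B^\mu_{-1}B^\nu_{-1}-p^\mu B^\nu_{-2})|p,\zeta\rangle$. For $G_{\mu\nu}=\eta_{\mu\nu}-3(p_\mu k_\nu+k_\mu p_\nu)$, which obeys their condition $p^\mu G_{\mu\nu}p^\nu=0$, it equals

$$\big(2M_{-2}-6M_{-1}\,k\cdot B_{-1}\big)|p,\zeta\rangle\in\mathrm{Sp}.$$

Zero norm is a weaker condition than being null. Since $\nu$ is symmetric, the radical of the form on $\ker\nu|_T$ is $\ker\nu\cap\operatorname{im}\nu$, so only $\mathfrak{sl}_2$ singlets have non-zero inner products. This explains why the two-point functions in [1] vanish for the vector and the graviton, but not for the $B$-field.

## 5 Scattering amplitudes

### 5.1 The worldsheet integral

Take $n\geq3$ physical states with non-zero momenta. We use $\mathrm{ISO}(2,1)$ to fix $x_1,x_{n-1},x_n$ and to set $t_1=t_{n-1}=t_n=0$. The Faddeev-Popov factor is $\Delta_{FP}=(x_{1,n-1}x_{n-1,n}x_{n,1})^2$.

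In [1] the integrals over the remaining imaginary times give $\delta(S_i)$. In general the prefactor $R$ in (3.5) depends on $t$, and a power $t_i^a$ gives $\delta^{(a)}(S_i)$. As usual in the CHY formalism, we read these delta functions holomorphically. Thus we define the integral $\mathcal I[f]$ by the replacement

$$t_i^a\,e^{t_iS_i}\ \longmapsto\ \partial_{S_i}^a\frac1{S_i}=\frac{(-1)^aa!}{S_i^{a+1}},\tag{5.1}$$

followed by the sum of the multidimensional residues at the complex solutions of $S_i=0$. Dropping couplings and factors of $2\pi$, the amplitude is

$$\mathcal A_n=\mathcal I\Big[\Delta_{FP}\Big\langle\prod_iV_{\psi_i}(t_i,x_i)\Big\rangle\Big].\tag{5.2}$$

For a subset $C$ of the particles with $2\le|C|\le n-2$, let $K_C=\sum_{j\in C}p_j$. Appendix C shows that the solutions are finite in number when all $K_C^2\ne0$. It also proves the following.

- **(I1)** $\mathcal I$ vanishes on total derivatives in $t_i$ or $x_i$.
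- **(I2)** $\mathcal I$ commutes with Taylor expansion in any parameter on which $R$ and $S_i$ depend holomorphically.
- **(I3)** Regarded as a functional of the form $f\,dx\,dt$, $\mathcal I$ is invariant under $x\to x'(x)$, $t\to(\partial x'/\partial x)\,t$.

### 5.2 CHY amplitudes

Write the external states as $\psi_j=\Psi_j(A_{-m},B_{-m})|p_j,\zeta_j\rangle$. The polynomials $\Psi_j$ are obtained by expanding (4.2) in an element of $\ker\nu|_T$. Inserting (3.2) into (5.2) and using (I2), we find

$$\boxed{\ \mathcal A_n=\prod_{j=1}^n\Psi_j\Big(m\frac{\partial}{\partial u_{j,m}},\,m\frac{\partial}{\partial v_{j,m}}\Big)\oint\Delta_{FP}\;e^{\mathcal W}\prod_{i=2}^{n-2}\frac{dx_i}{2\pi i\;\partial_i\,\mathcal U}\ \bigg|_{u=v=0}.\ }\tag{5.3}$$

When the solutions are simple, the contour integral is the sum of $\Delta_{FP}\,e^{\mathcal W}/\det(\partial_i\partial_j\,\mathcal U)$ over the solutions of $\partial_i\,\mathcal U=0$. These are deformed scattering equations. By (3.3) they read

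$$\operatorname*{Res}_{z=x_i}P(z)^2=0,\qquad P(z)=\sum_j\sum_{m\ge0}\frac{u_{j,m}}{(z-x_j)^{m+1}}.\tag{5.4}$$

The $A$ oscillators therefore give the worldsheet momentum poles of higher order, and so move the solutions. This is the ingredient needed for states such as the $B$-field beyond three points.

The amplitude does not depend on the gauge. By (3.6) with $m=0,\pm1$, the correlator times $\prod dx_i\,dt_i$ is invariant under the complexified $\mathrm{ISO}(2,1)$. This group is the tangent group of $PSL(2,\mathbb C)$, and the quotient of the space of insertions by it is the tangent bundle of the moduli space $\mathcal M_{0,n}$. Each gauge choice provides coordinates on $\mathcal M_{0,n}$ together with the induced fibre coordinates. Two choices therefore give the same result by (I3). Since (3.2) is symmetric, $\mathcal A_n$ is Bose symmetric.

The formula simplifies when every state is a polynomial $\Phi_j(\mathbb B)$ in the $\mathbb B$'s alone. All such states are physical, and their generating function is $\prod_l(1-\mathsf q^l)^{-24}$. No $u$-derivatives occur, and $\mathcal W$ is linear in $v$. Hence the field $B(z)$ of particle $j$ is replaced by $P_0(x_j+z)$, where $P_0(z)=\sum_ip_i/(z-x_i)$. Equation (4.2) then gives

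$$\mathcal A_n=\oint\Delta_{FP}\,J\prod_{j=1}^n\Phi_j(\mathsf b_j)\prod_{i=2}^{n-2}\frac{dx_i}{2\pi i\,S_i},\tag{5.5}$$

where $\mathbb B^\alpha_{-l}$ of particle $j$ is replaced by

$$\mathsf b^\alpha_{j,l}=\operatorname*{Res}_{z=x_j}\ \frac{e_j^\alpha\cdot P_0(z)}{(z-x_j)^l}\prod_{i\ne j}\Big(\frac{z-x_i}{x_j-x_i}\Big)^{-l\,k_j\cdot p_i}.\tag{5.6}$$

To compare with [1], take $e_j\cdot p_j=0$ and put $f_j=\sum_{i\neq j}p_i/x_{ji}$ and $g_j=\sum_{i\neq j}p_i/x_{ji}^2$. Then

$$\mathsf b_{j,1}=e_j\cdot f_j,\qquad \mathsf b_{j,2}=-e_j\cdot g_j-2(e_j\cdot f_j)(k_j\cdot f_j).$$

The choices $\Phi=\mathsf b_1$, $\mathsf b_1\mathsf b_1$ and $\mathsf b_2$ reproduce, up to normalisation, the vector, graviton and "vectron" integrands of [1].

### 5.3 Decoupling of null states

Set $(x_1,x_{n-1},x_n)=(0,1,\infty)$ and allow an arbitrary Fock state $\chi$ at the origin:

$$\rho(\chi)=\mathcal I\Big[\langle\psi_n|\,V_{n-1}(0,1)\prod_{j=2}^{n-2}V_j(t_j,x_j)\,|\chi\rangle\Big].$$

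For $m>0$, move $L_{-m}-L_0$ and $M_{-m}-M_0$ from $\chi$ to the left. The commutators with the integrated operators drop out by (3.6) and (I1). At $(t,x)=(0,1)$ the two commutators are $-2mV$ and $0$. On $\langle\psi_n|$ the two operators give $-2$ and $0$. Hence

$$\rho(L_{-m}\chi)=\rho\big((L_0+2m-2)\chi\big),\qquad \rho(M_{-m}\chi)=\rho(M_0\chi).\tag{5.7}$$

This derivation does not require the momentum of $\chi$ to be null. Appendix B proves the following consequence.

**(W)** *If a functional $\rho$ obeys (5.7), there is a functional $\lambda$ on $\mathcal F_N$ such that $\rho-\lambda\circ M_0$ vanishes on $\mathrm{Sp}$. If $\rho$ is holomorphic in the momenta, so is $\lambda$.*

For a null state $s$ we get $\rho(s)=\lambda(M_0s)=0$. By Bose symmetry the same holds on every leg. Together with (4.8), this shows that the states in $\ker\nu|_T$ give all the tree amplitudes.

### 5.4 Factorization

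Consider the channel $I=\{1,\dots,r\}$ with $2\le r\le n-2$. Put

$$K=\sum_{j\in I}p_j,\qquad Z=\sum_{j\in I}\zeta_j,\qquad \mu=\tfrac12K^2,\qquad N=2-K\cdot Z.$$

We work near a kinematic point at which $\mu=0$, $K\ne0$, and all other channel invariants are non-zero. The symbol $\simeq$ means equality up to a function holomorphic near that point.

**The degenerating worldsheet.** Keep the gauge $(0,1,\infty)$. For $2\le j\le r$ substitute

$$x_j=q\,y_j,\qquad t_j=q\,(s_j+\tau y_j),\qquad (s_r,y_r)=(0,1).$$

This change of variables is of the type (I3), with $\tau$ the fibre coordinate of $\log q$. By (3.6),

$$V\big(q(s+\tau y),\,qy\big)=q^{-2}\,q^{L_0}e^{\tau M_0}\,V(s,y)\,e^{-\tau M_0}q^{-L_0}.$$

The Jacobian cancels these factors of $q^{-2}$, and $\psi_1$ supplies one more. The integrand becomes

$$\frac{dq}{q}\,d\tau\;\langle\mathsf L|\,q^{L_0-2}e^{\tau M_0}\,|\mathsf R\rangle\;dy\,ds\,dx\,dt,\tag{5.8}$$

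where

$$\langle\mathsf L|=\langle\psi_n|V_{n-1}(0,1)\prod_{j=r+1}^{n-2}V_j(t_j,x_j),\qquad|\mathsf R\rangle=V_r(0,1)\prod_{j=2}^{r-1}V_j(s_j,y_j)|\psi_1\rangle .$$

Intermediate level $l$ contributes the power $q^{l-N}$. The potential splits as

$$\mathcal U_0=\mu\log q+\mathcal U_R(y)+\mathcal U_L(x)+O(q),$$

where $\mathcal U_R$ and $\mathcal U_L$ are the potentials of the two halves. The scattering functions are $S_q=q\partial_q\,\mathcal U_0=\mu+O(q)$, $S_y=\partial_y\,\mathcal U_0$ and $S_x=\partial_x\,\mathcal U_0$.

Define the currents $\mathcal L=\mathcal I[\langle\mathsf L|]$ and $\mathcal R=\mathcal I[|\mathsf R\rangle]$. Their residues are taken on fixed cycles around the critical points that $\mathcal U_L$ and $\mathcal U_R$ have at our kinematic point. Using the bilinear form, we regard both currents as vectors, or as functionals, for the Fock space with charges $(K,Z)$. They are holomorphic in the momenta. On physical states at $\mu=0$ they are the amplitudes with $n-r+1$ and $r+1$ legs.

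**The singular part.** By appendix C, the solutions at our kinematic point are finite in number. Each lies either in the interior of $\mathcal M_{0,n}$ or at a point $(q,y,x)=(0,y_*,x_*)$, with $y_*$ and $x_*$ critical points of $\mathcal U_R$ and $\mathcal U_L$. The interior solutions contribute holomorphically.

Near $(0,y_*,x_*)$, the replacement (5.1) turns (5.8) into a meromorphic form. Its poles lie on $qS_q=0$ and on the zeros of the components of $S_y$ and $S_x$. These $n-3$ functions have an isolated common zero at our kinematic point. The sum of the residues at their nearby common zeros is therefore an integral over a fixed compact cycle, and is holomorphic in the momenta.

For $\mu\ne0$ these common zeros fall into two disjoint sets. Those with $S_q=0$ make up the contribution to $\mathcal A_n$. The others have $q=0$. Hence $\mathcal A_n$ is, up to holomorphic terms, minus the sum of the residues at $q=0$.

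At $q=0$ we have $S_q=\mu\ne0$, so we may expand in $q$ first, as in (I2). The residue in $q$ selects level $N$ in (5.8). The remaining residues give $\mathcal L$ and $\mathcal R$. For the variable $\tau$, rule (5.1) gives

$$e^{\tau M_0}=e^{\tau\mu}\sum_j\frac{\tau^j\nu^j}{j!}\ \longmapsto\ \sum_j\frac{(-\nu)^j}{\mu^{j+1}}=M_0^{-1}.$$

Restricting both currents to level $N$ from now on, we conclude that

$$\mathcal A_n\simeq-\big(\mathcal L,\,M_0^{-1}\mathcal R\big).\tag{5.9}$$

If $N<0$ there is no pole at $q=0$, and the amplitude is regular in this channel.

**Removal of the longitudinal states.** The current $\mathcal L$ obeys (5.7), and the transposed argument shows that $\mathcal R$ does too. By (W) we can write

$$\mathcal L=\mathcal L'+M_0\ell_L,\qquad \mathcal R=\mathcal R'+M_0\ell_R,$$

with $\mathcal L'$ and $\mathcal R'$ orthogonal to $\mathrm{Sp}$. Applying (P) to $\mathcal R'$ gives $\mathcal R=\varphi+M_0\chi+s$, with $\varphi\in T$ and $s\in\mathrm{Sp}$. All these vectors are holomorphic. For $\mu\ne0$ we have $M_0^{-1}s\in\mathrm{Sp}$, so

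$$(\mathcal L,M_0^{-1}\mathcal R)\simeq(\mathcal L',M_0^{-1}\mathcal R)\simeq(\mathcal L',M_0^{-1}\varphi)\simeq(\mathcal L,M_0^{-1}\varphi).\tag{5.10}$$

Let a subscript $T$ denote orthogonal projection onto $T$. This projection is holomorphic, since the Gram matrix of $T$ is constant. It commutes with $M_0$ and annihilates $\mathrm{Sp}$. Thus $\mathcal R_T=\varphi+M_0\chi_T$, and the last term of (5.10) equals $(\mathcal L_T,M_0^{-1}\mathcal R_T)$ up to a holomorphic function. Since $\nu^{N+1}=0$ at level $N$, we arrive at

$$\boxed{\ \mathcal A_n\simeq\sum_{j=0}^{N}\Big(-\frac{2}{K^2}\Big)^{j+1}\big(\mathcal L_T,\ \nu^j\,\mathcal R_T\big).\ }\tag{5.11}$$

This holds for every multiplicity and all physical external states. The pole has order at most $N+1=3-\mathbf n\cdot\mathbf w$, where $\mathbf n,\mathbf w$ are the total charges in the channel. An $\mathfrak{sl}_2$ multiplet of spin $j/2$ propagates with poles up to order $j+1$.

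At level $N$, the operator $\nu^N$ is non-zero only on states made of $N$ oscillators $\mathbb A_{-1}$. Let $\phi_{\alpha_1\dots\alpha_N}=\mathbb B^{\alpha_1}_{-1}\cdots\mathbb B^{\alpha_N}_{-1}|K,Z\rangle$, which is physical at $\mu=0$. The leading pole is then

$$\lim_{\mu\to0}(-\mu)^{N+1}\mathcal A_n=\sum_{\alpha_1,\dots,\alpha_N}\mathcal L(\phi_{\alpha_1\dots\alpha_N})\,\mathcal R(\phi_{\alpha_1\dots\alpha_N}).\tag{5.12}$$

The right side is a sum of products of on-shell amplitudes, for the exchange of a symmetric rank-$N$ tensor including its traces.

### 5.5 Four-point amplitudes

*Gravitons.* For $n=4$ and $N=2$, the index sum in (5.12) gives $(p_2\cdot p_3)^2$ times the external polarisation factors. This is the cubic pole found in [1].

*Poles of every order.* Take four level-zero states and put $\sigma_{ij}=p_i\cdot p_j$. With $x_2=x$, the integrand is $\pm x^{E_{12}}(1-x)^{E_{23}}$, and

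$$S_2=\frac{\sigma_{12}+\sigma_{13}x}{x(1-x)}.$$

The level exchanged in the channel $(ij)$ is $N_{ij}=-2-E_{ij}$. Charge conservation gives $E_{12}+E_{13}+E_{23}=-4$. Evaluating the residue at $x=-\sigma_{12}/\sigma_{13}$, we get

$$\mathcal A_4=\pm\,\sigma_{12}^{-N_{12}-1}\,\sigma_{13}^{-N_{13}-1}\,\sigma_{23}^{-N_{23}-1}.\tag{5.13}$$

On a two-torus choose

$$\mathbf n_1=(1,0),\quad\mathbf w_1=(2,0),\qquad\mathbf n_2=(0,1),\quad\mathbf w_2=(-2-N,2),$$

and give particles 4 and 3 the opposite charges. Then $N_{12}=N$. The bound $N+1$ on the pole order is therefore attained for every $N\geq0$.

*A subleading pole.* As a direct check of (5.11), take $N_{12}=1$. Write $\sigma=\sigma_{23}$ and $E=E_{23}$, and normalise the integrand to $x^{-3}(1-x)^E$. Then

$$\mathcal A_4=-\frac{\sigma}{\mu^2}\Big(1+\frac\mu\sigma\Big)^{-E}\simeq-\frac\sigma{\mu^2}+\frac E\mu .\tag{5.14}$$

The level-one currents are

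$$\mathcal R=(p_2\cdot A_{-1}+\zeta_2\cdot B_{-1})|K,Z\rangle,\qquad\mathcal L=-(p_3\cdot A_{-1}+\zeta_3\cdot B_{-1})|K,Z\rangle.$$

With $\varepsilon^\alpha=e^\alpha-K^\alpha k$, the space $T$ is created by $\mathbb B_{-1}^\alpha=\varepsilon^\alpha\cdot B_{-1}$ and $\mathbb A^\alpha_{-1}=\varepsilon^\alpha\cdot A_{-1}-Z^\alpha B^+_{-1}$. The completeness relation $\sum_\alpha\varepsilon^\alpha\varepsilon^\alpha=\eta-kK-Kk+2\mu\,kk$ gives

$$(\mathcal L_T,\mathcal R_T)=-(E+\kappa),\qquad(\mathcal L_T,\nu\mathcal R_T)=-(\sigma+\mu\kappa),$$

where $\kappa=k\cdot p_2-k\cdot p_3+2(k\cdot p_2)(k\cdot p_3)$. The frame-dependent quantity $\kappa$ cancels between the two terms of (5.11), which then reproduces (5.14).

## 6 Conclusions

### Summary

The spectrum and the poles of the flipped null string are both controlled by the nilpotent boost $\nu$ on the transverse Fock space. Its kernel is the space of physical fields, and its Jordan blocks are the propagators. The propagators $1/p^2$, $1/p^4$ and $1/p^6$ at levels zero, one and two begin an infinite sequence. All tree amplitudes of the tower follow from (5.3). Their singular parts are given by (5.11), from which the longitudinal oscillators have cancelled.

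### Discussion

The cancellation of longitudinal states does not make the theory unitary. The form on $T$ is indefinite, in line with the non-unitarity found at level two in [10, 11]. The subleading terms of (5.11) involve the currents away from the mass shell, and on states outside $\ker\nu$. Only the leading coefficient (5.12) has been expressed through on-shell amplitudes alone.

Our results concern genus zero and non-zero momenta, with the time integrals defined by (5.1). We have not treated the cohomology at $p=0$, loop amplitudes or the null superstring. The factor (3.4) includes the cocycle that [2] lists among the ingredients needed for a colour sector, but we have not constructed a non-abelian symmetry.

## Appendix A: BRST cohomology

The BRST operator is

$$Q=\sum_m(c_{-m}L_m+\tilde c_{-m}M_m)-2c_0-\sum_{m,l}(m-l):\!\Big(\tfrac12c_{-m}c_{-l}b_{m+l}+c_{-m}\tilde c_{-l}\tilde b_{m+l}\Big)\!:\,.$$

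It squares to zero when $c_L=52$ and $c_M=0$ [5, 12]. Normal ordering is with respect to $\Omega$, which is annihilated by $b_m,\tilde b_m$ for $m\ge0$ and by $c_m,\tilde c_m$ for $m>0$. The relative complex $\mathcal C$ is finite-dimensional. It consists of the states without $c_0$ whose total level, matter plus ghost, is $N$.

**The cubic terms.** The mode numbers in each cubic monomial add up to zero. This has two consequences.

- Every monomial contains an annihilator, and $\tilde b_0$ is never the only one. So the cubic terms kill $\Omega$ and $\tilde c_0\Omega$.
- Every monomial contains a creator, and $\tilde c_0$ is never the only one. So their image has no component along $\Omega$ or $\tilde c_0\Omega$.

It follows that, for $\psi\in\mathcal F_N$ orthogonal to $\mathrm{Sp}$,

$$Q(\psi\,\Omega)=(M_0\psi)\,\tilde c_0\Omega,\qquad Q(\psi\,\tilde c_0\Omega)=0.\tag{A.1}$$

It also follows that, for any $\Upsilon\in\mathcal C$, the components of $Q\Upsilon$ satisfy

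$$(Q\Upsilon)\big|_{\Omega}\in\mathrm{Sp},\qquad (Q\Upsilon)\big|_{\tilde c_0\Omega}\in M_0\mathcal F_N+\mathrm{Sp}.\tag{A.2}$$

By (A.1), $\mathcal C_T=T\,\Omega\oplus T\,\tilde c_0\Omega$ is a subcomplex.

**The filtration.** Define the degree of a state as the number of plus oscillators minus the number of minus oscillators. Then $Q=Q_{-1}+Q_0+Q_1$, where the subscript is the change in degree. Since $B^+_0=1$ and $A_0^+=0$,

$$Q_{-1}=\sum_{m\ne0}\big(c_{-m}A^-_m+\tilde c_{-m}B^-_m\big).$$

Put $G=\sum_{m\ne0}(b_mB^+_{-m}+\tilde b_mA^+_{-m})$. From (2.1),

$$\{Q_{-1},G\}=\sum_{m\neq0}\big(m\,c_{-m}b_m+B^+_{-m}A^-_m+m\,\tilde c_{-m}\tilde b_m+A^+_{-m}B^-_m\big)=:\mathcal N.$$

The ordering constants cancel between bosons and fermions. So $\mathcal N$ measures the total level of the longitudinal and ghost oscillators. It is diagonal and commutes with $Q_{-1}$ and $G$. Its kernel consists of the purely transverse states times $\Omega$ or $\tilde c_0\Omega$.

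By property 3 of section 4.1, each element of $\mathcal C_T$ is an element of $\ker\mathcal N$ plus terms of positive degree in $\operatorname{im}\mathcal N$. Hence $\mathcal C/\mathcal C_T$ is identified with $\operatorname{im}\mathcal N$, and its differential is $Q_{-1}$ plus terms that do not lower the degree.

Let $z$ be a cocycle of this quotient, with lowest-degree component $z_0$. Then $Q_{-1}z_0=0$, so $z_0=Q_{-1}G\mathcal N^{-1}z_0$. Subtracting the coboundary of $G\mathcal N^{-1}z_0$ from $z$ raises its lowest degree. After finitely many steps $z$ is reduced to zero. The quotient is therefore acyclic, which proves (4.7).

The same computation writes any cocycle of $\mathcal C$ as an element of $\mathcal C_T$ plus $Q\Upsilon$. It divides only by non-zero integers, so it preserves holomorphic dependence on the momenta.

**Proof of (4.8).** If $\psi\in\mathrm{Ph}$, then $\psi\,\Omega$ is closed. So $\psi\,\Omega=\varphi\,\Omega+Q\Upsilon$ with $\varphi\in\ker\nu|_T$. By (A.2), $\psi-\varphi\in\mathrm{Sp}$. It is also physical, because $\varphi$ is. The sum in (4.8) is direct because $T\cap\mathrm{Sp}=0$.

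**Proof of (P).** If $\psi$ is orthogonal to $\mathrm{Sp}$, then $\psi\,\tilde c_0\Omega$ is closed by (A.1). So it equals $\varphi\,\tilde c_0\Omega+Q\Upsilon$ with $\varphi\in T$. The second relation in (A.2) gives the claim.

## Appendix B: Ward identities and spurious states

Let $\mathfrak n$ be the span of $L_{-m},M_{-m}$ with $m>0$. Let $\mathcal F^+$ be the span of the Fock states without minus oscillators. The parts of $L_{-m}$ and $M_{-m}$ that lower the degree are $A^-_{-m}$ and $B^-_{-m}$. Ordered monomials in $\mathfrak n$, applied to a basis of $\mathcal F^+$, are therefore related to the oscillator basis by a unitriangular matrix.

So $\mathcal F$ is a free $U(\mathfrak n)$-module, and $\mathcal F_N=\mathcal F^+_N\oplus\mathrm{Sp}$. This decomposition is holomorphic in the momenta. For a free module the Chevalley-Eilenberg complex is exact in positive degree [21]. Hence the kernel of the action map $\mathfrak n\otimes\mathcal F\to\mathcal F$ is spanned by the elements

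$$X\otimes Y\chi-Y\otimes X\chi-[X,Y]\otimes\chi,\qquad X,Y\in\mathfrak n.\tag{B.1}$$

Given $\rho$ obeying (5.7), define $\lambda$ to vanish on $\mathcal F_N^+$ and set

$$\lambda(L_{-m}\chi)=0,\qquad\lambda(M_{-m}\chi)=\rho(\chi),\qquad\chi\in\mathcal F_{N-m}.$$

This is consistent provided it gives zero on (B.1), with $X,Y$ of levels $i,j$ and $\chi\in\mathcal F_{N-i-j}$. There are three cases.

- For $X=L_{-i}$ and $Y=L_{-j}$, every term vanishes.
- For $X=M_{-i}$ and $Y=M_{-j}$, we get $\rho(M_{-j}\chi)-\rho(M_{-i}\chi)$. This vanishes by (5.7).
- For $X=L_{-i}$ and $Y=M_{-j}$, we get $-\rho(L_{-i}\chi)-(j-i)\rho(\chi)$. Here $L_0\chi=(2-i-j)\chi$, so (5.7) gives $\rho(L_{-i}\chi)=(i-j)\rho(\chi)$. The sum vanishes.

Now let $\chi\in\mathcal F_{N-m}$, for which (5.7) gives $\rho(L_{-m}\chi)=m\rho(\chi)$. Then

$$\begin{aligned}\lambda(M_0L_{-m}\chi)&=\lambda(L_{-m}M_0\chi+mM_{-m}\chi)=m\rho(\chi)=\rho(L_{-m}\chi),\\ \lambda(M_0M_{-m}\chi)&=\rho(M_0\chi)=\rho(M_{-m}\chi).\end{aligned}$$

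So $\rho=\lambda\circ M_0$ on $\mathrm{Sp}$, which proves (W).

## Appendix C: Residues

We use the standard properties of local residues [20]. In particular, suppose holomorphic functions have an isolated common zero. Under a small deformation, the sum of the residues at the nearby zeros is an integral over a fixed cycle, and so is holomorphic in the deformation parameters.

**Finiteness of the solutions.** The form $d\,\mathcal U_0$ extends to the projective compactification $\overline{\mathcal M}_{0,n}$ as a section of the bundle of logarithmic one-forms. Along the boundary divisor where the points of $C$ collide, its residue is the constant $K_C^2/2$. A zero of the section can lie on that divisor only if $K_C^2=0$.

If all $K_C^2\ne0$, the zero set is a projective subvariety of the affine variety $\mathcal M_{0,n}$. It is therefore finite.

Suppose instead that only the channel $I$ has vanishing invariant. Then the zero set lies in the union of $\mathcal M_{0,n}$ and the open stratum $q=0$. The coordinates $(q,y,x)$ identify this union with the complement of the hyperplanes $y_j=0$, $y_j=y_l$, $x_j=0$, $x_j=x_l$ and the hypersurfaces $qy_j=x_l$. This is again affine, so the zero set is finite. By compactness, all solutions for nearby momenta lie near these points.

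**Proof of (I1).** Under (5.1), $\partial_t(t^ae^{tS})$ maps to

$$a\,\partial_S^{a-1}S^{-1}+S\,\partial_S^aS^{-1}=\partial_S^a1.$$

This has no pole in $S$, so the residue vanishes. The map (5.1) commutes with $\partial_{x_i}$ by the chain rule. Total $x$-derivatives therefore map to exact forms, whose residues vanish.

**Proof of (I2).** By the same chain rule, (5.1) commutes with derivatives in a parameter. These derivatives may be taken under the integral over the fixed cycle.

**Proof of (I3).** Near a simple zero, the functions $S_i$ are local coordinates. Modulo total $x$-derivatives, multiplication of $R$ by $t_i$ can then be traded for a derivative with respect to $S_i$. So $f\,dx\,dt$ is an exact form plus a form whose prefactor $R$ is independent of $t$.

Exact forms give zero in both coordinate systems, by (I1). For $t$-independent $R$ the value is $R/\det(\partial_iS_j)$ at the zero. The numerator and the denominator both change by the square of the Jacobian of $x\to x'$, so the ratio is invariant.

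For an isolated zero that is not simple, replace $S_i$ by $S_i-\epsilon_i$. The zeros are simple for generic small $\epsilon$, and the identity follows by continuity as $\epsilon\to0$.
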